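\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\GG{\mathbb G}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\Po{\mathrm{Po}}
\newcommand\KL{\mathrm{KL}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\dc{d_{k,\mathrm{cond}}}
\newcommand\prc{\pi^{\mathrm{rc}}_{k,n,m}}
\newcommand\ppl{\pi^{\mathrm{pl}}_{k,n,m}}
\newcommand\bck[1]{\left\langle{#1}\right\rangle}
\newcommand\brk[1]{\left[{#1}\right]}
\newcommand\bc[1]{\left({#1}\right)}

\begin{document}

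\title{Silent planting, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bapst, Coja-Oghlan and Efthymiou proved that the logarithm of the number of $k$-colourings of the sparse random graph $G(n,m)$ has bounded fluctuations for a wide range of average degrees, which for large $k$ extends up to the condensation threshold. They deduced that a random colouring of the random graph is contiguous with respect to the planted model. We give a short, self-contained proof of both results. It inserts the vertices one at a time and controls the accumulated loss by the inequalities of Jensen and Gr\"onwall. Small subgraph conditioning, exact moment asymptotics and the cluster structure of the set of colourings are not needed, and nothing about the condensation threshold is used beyond its definition.
\end{abstract}

\maketitle

\section{Introduction}

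\subsection{Background and motivation}
Write $Z_k(G)$ for the number of $k$-colourings of a graph $G$, and $G(n,m)$ for a uniformly random graph with vertex set $[n]=\{1,\ldots,n\}$ and $m$ edges. Unless we say otherwise, $m=\lceil dn/2\rceil$, and $k\ge3$ and $d>0$ are fixed. The mean of $Z_k(G(n,m))$ is of order $k^n(1-1/k)^m$, and much of what is known about colouring sparse random graphs comes from comparing $Z_k$ with this mean. Achlioptas and Naor~\cite{AN} did so by the second moment method for $d<2(k-1)\ln(k-1)$. For large $k$ the range was extended in~\cite{CV,Cond}. Its natural end is the \emph{condensation threshold}
\begin{equation}\label{eq:dc}
\dc=\sup\Big\{d>0:\lim_{n\to\infty}\E\big[Z_k(G(n,m))^{1/n}\big]=k(1-1/k)^{d/2}\Big\}.
\end{equation}
This definition only concerns the exponential order of $Z_k$. Yet Bapst, Coja-Oghlan and Efthymiou~\cite{BCE} discovered that below $\dc$ the number of colourings is typically within a bounded factor of its mean. The purpose of this paper is to give a direct proof of their theorem.

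\subsection{Quiet planting}
The main application compares two distributions on pairs $(G,\sigma)$, where $G$ is a graph on $[n]$ with $m$ edges and $\sigma$ is a $k$-colouring of $G$. Let $N=\binom n2$, and let $\cF(\sigma)$ count the pairs of vertices that receive equal colours under $\sigma$. The \emph{random colouring model} $\prc$ draws the graph first.
\begin{description}
\item[RC1] Draw $G$ from $G(n,m)$ conditioned on being $k$-colourable.
\item[RC2] Draw $\sigma$ uniformly from the $k$-colourings of $G$.
\end{description}
The \emph{planted model} $\ppl$, which is far easier to analyse, draws the colouring first.
\begin{description}
\item[PL1] Draw $\sigma$ uniformly from the assignments of $k$ colours to $[n]$ with $N-\cF(\sigma)\geq m$.
\item[PL2] Let the edge set of $G$ be a uniformly random set of $m$ bichromatic pairs.
\end{description}
Achlioptas and Coja-Oghlan~\cite{ACO} showed that if $\ln Z_k$ is typically within $o(n)$ of $\ln\E Z_k$, then events of exponentially small $\ppl$-probability have vanishing $\prc$-probability. This is known as quiet planting~\cite{KZ}. The stronger property established in~\cite{BCE}, and called \emph{silent planting} there, is contiguity: $\ppl[\cA_n]\to0$ implies $\prc[\cA_n]\to0$ for every sequence of events $\cA_n$.

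\subsection{Results}
The following are the two theorems of~\cite{BCE}, with the explicit value $5$ for the unspecified constant $k_0$ of that paper.

\begin{theorem}\label{thm:conc}
Suppose that
\begin{equation}\label{eq:range}
k\ge3\ \text{ and }\ d\le2(k-1)\ln(k-1),\qquad\text{or}\qquad k\ge5\ \text{ and }\ d<\dc.
\end{equation}
Then
\[
\lim_{\omega\to\infty}\liminf_{n\to\infty}\pr\big[\,|\ln Z_k(G(n,m))-\ln\E Z_k(G(n,m))|\le\omega\,\big]=1.
\]
By contrast, all $k\ge3$, $d>0$ and $\omega>0$ satisfy
\[
\limsup_{n\to\infty}\pr\big[\,|\ln Z_k(G(n,m))-\ln\E Z_k(G(n,m))|\le\omega\,\big]<1.
\]
\end{theorem}

\begin{theorem}\label{thm:cont}
If \eqref{eq:range} holds, then $(\prc)_n$ is contiguous with respect to $(\ppl)_n$.
\end{theorem}

In~\cite{BCE} the limits over $n$ are written as plain limits. As in the proof given there, the assertion is tightness rather than convergence for each fixed $\omega$. For $k=3,4$ our proof also covers all $d<\min\{\dc,(k-1)^2\}$.

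\subsection{Discussion and further related work}
The proof in~\cite{BCE} uses small subgraph conditioning~\cite{Janson,RW}. That method requires the distribution of the short cycles in both models, as well as a second moment whose leading constant matches the contribution of the cycles exactly. To reach $\dc$, the proof also imports the analysis of overlaps and cluster sizes from~\cite{CV,Cond}. Rassmann~\cite{Rassmann} went on to find the limiting distribution of $\ln Z_k-\ln\E Z_k$, and Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM} obtained it for all $k\ge3$ up to condensation. The latter paper, like~\cite{CEJKK,MSS}, truncates the second moment by means of overlap concentration. The closest recent work is that of Li, Shao, Shi and Yang~\cite{LSSY}, who treat complex edge weights. All of these proofs rest on small subgraph conditioning. In return they identify the limiting distribution, which our argument does not.

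We bound the lower tail directly. Let $L$ be the number of colourings, normalised to have mean of order one. When we insert a vertex, the expected decrease of $\ln L$ is governed by the overlap of two random colourings. A crude second moment bound controls an \emph{exponential} moment of the overlap, with $L^2$ in the denominator. By Jensen's inequality, the expected decrease is therefore only $O(1+\ln(1/L))/n$, and Gr\"onwall's inequality keeps the total bounded. One danger remains: a single vertex might destroy nearly all colourings, as really happens for $k=2$. We exclude it by evaluating one polynomial at two points. As far as we know, these two steps are new.

The other ingredients have precedents. Inserting a vertex is the basic step of the cavity method~\cite{ASS,Talagrand}, and the link between the increments of $\ln L$ and the overlap is familiar from spin glasses and directed polymers~\cite{CH,CN}. For Gaussian disorder, Talagrand~\cite{Talagrand} derives lower tail bounds from the second moment by concentration of measure. Exponential overlap concentration in the planted model is proved in~\cite{LSSY} by combining a statistical test with the concentration of a log-likelihood ratio, and Section~\ref{sec:large} follows the same scheme. Our test uses held-out edges, a known way of turning an estimator into a test (see, e.g.,~\cite{Li}), and we soften the constraints as in~\cite{Cond}. The computation in Section~\ref{sec:AN} is a short form of the one in~\cite{AN}. Finally, the isolated triangles in the second part of Theorem~\ref{thm:conc} and the change of measure behind Theorem~\ref{thm:cont} are taken from~\cite{BCE}. None of these works is used as a black box. We only quote textbook tools, such as the inequalities of Azuma, Bernstein, Chernoff and Paley--Zygmund and the method of factorial moments~\cite{BLM,JLR}.

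\subsection{Preliminaries and notation}
We identify the colours with the set $\Omega\subset\mathbb R^{k-1}$ of vertices of a regular simplex inscribed in the unit sphere. Thus $a\cdot a'=-1/(k-1)$ for distinct colours $a,a'$, and a uniformly random colour has mean $0$ and covariance matrix $I/(k-1)$. For a loopless multigraph $G$ on $[n]$ and $\sigma\in\Omega^n$ let
\[
\ell_\sigma(G)=\prod_{uv\in E(G)}(1-\sigma_u\cdot\sigma_v),\qquad
L(G)=k^{-n}\sum_{\sigma\in\Omega^n}\ell_\sigma(G)=\frac{Z_k(G)}{k^n(1-1/k)^{|E(G)|}},
\]
where edges count with multiplicity. The last identity holds because $1-a\cdot a'=\frac k{k-1}\one\{a\ne a'\}$. The \emph{overlap} of $\sigma,\tau\in\Omega^n$ is
\[
Q=Q(\sigma,\tau)=\Big\|\frac1n\sum_{v=1}^n\sigma_v\otimes\tau_v\Big\|^2\in[0,1].
\]
Expanding the squares shows that
\begin{equation}\label{eq:squares}
\sum_{u<v}\sigma_u\cdot\sigma_v=\frac12\Big\|\sum_v\sigma_v\Big\|^2-\frac n2,\qquad
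\sum_{u<v}(\sigma_u\cdot\sigma_v)(\tau_u\cdot\tau_v)=\frac n2(nQ-1).
\end{equation}
The bracket $\bck{\,\cdot\,}_G$ denotes the average over two independent, uniformly random $k$-colourings $\sigma,\tau$ of $G$. It is $0$ if $G$ has no $k$-colouring. We drop $G$ when it is clear from the context.

\begin{fact}\label{fact:first}
If $2m/n\to d$, then $\E\ell_\sigma(G(n,m))\le e^{m/(n-1)}$ for all $\sigma$, and $\E L(G(n,m))=\Theta(1)$.
\end{fact}
\begin{proof}
The probability that $\sigma$ colours $G(n,m)$ is $\prod_{0\le i<m}(1-\cF(\sigma)/(N-i))\le(1-\cF(\sigma)/N)^m$, and by \eqref{eq:squares}
\[
1-\frac{\cF(\sigma)}N=\Big(1-\frac1k\Big)\Big(1+\frac{n-\|\sum_v\sigma_v\|^2}{n(n-1)}\Big).
\]
This gives the upper bounds. By Markov's inequality, at least half of all $\sigma$ satisfy $\|\sum_v\sigma_v\|^2\le2n$. For these, each of the $m$ factors equals $1-1/k+O(1/n)$, which gives the lower bound.
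\end{proof}

\section{Outline of the proof}\label{sec:outline}

We work with the random multigraph $\GG(n,d)$ on $[n]$ in which the pairs of distinct vertices have independent $\Po(d/n)$ multiplicities. Equivalently, it has $\Po(d(n-1)/2)$ independent uniformly random edges. For any function $f$ on pairs we have $\E\prod_{uv\in E(\GG(n,d))}f(uv)=\exp(\frac dn\sum_{u<v}(f(uv)-1))$. Hence, \eqref{eq:squares} yields
\begin{align}
\E[\ell_\sigma(\GG(n,d))]&=\exp\Big(\frac d2-\frac d{2n}\Big\|\sum_v\sigma_v\Big\|^2\Big)\le e^{d/2},\label{eq:mom1}\\
\E[\ell_\sigma(\GG(n,d))\ell_\tau(\GG(n,d))]&\le\exp\Big(\frac d2+\frac d2nQ(\sigma,\tau)\Big).\label{eq:mom2}
\end{align}

Both cases of \eqref{eq:range} enter through one weak condition. Call $d>0$ \emph{admissible} if for every $\delta>0$,
\[
\pr\big[L(\GG(n,d))\ge e^{-\delta n}\big]\ge e^{-\delta n}\qquad\text{for all large enough }n.
\]
Let $d_k^*$ be the smaller of $(k-1)^2$ and the supremum of the admissible degrees. In Section~\ref{sec:range} we check the following.

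\begin{proposition}\label{prop:range}
If \eqref{eq:range} holds, then $d<d_k^*$.
\end{proposition}

The next statement, proved in Section~\ref{sec:vertex}, bounds the effect of one new vertex on an arbitrary multigraph.

\begin{proposition}\label{prop:vertex}
Let $G$ be a loopless multigraph on $[n]$, let $D\geq1$ be an integer and let $\eps>0$. Obtain $G^+$ by joining a new vertex to $D$ independent uniformly random vertices of $G$. Then, with $L=L(G)$,
\[
\E\ln\frac{L+\eps}{L(G^+)+\eps}\le4\cdot9^D\bc{\frac L{L+\eps}\bck Q_G+\frac L\eps\big\langle Q^{3/2}\big\rangle_G}.
\]
\end{proposition}

To apply it we need to control the overlap. This is done in Section~\ref{sec:overlap}.

\begin{proposition}\label{prop:overlap}
For every $d<d_k^*$ there are $\gamma,\eta,C_0>0$ with the following property. For a multigraph $G$ on $[n]$ let
\[
M(G)=L(G)^2\bck{e^{\gamma nQ}\one\{Q\le\eta\}}_G,\qquad F(G)=L(G)\bck{\one\{Q>\eta\}}_G.
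\]
Then $\E M(\GG(n,b))\le C_0$ and $\E F(\GG(n,b))\le C_0e^{-n/C_0}$ for all $n\ge1$ and all $0<b\le d$.
\end{proposition}

Combining the last two propositions gives the central estimate.

\begin{corollary}\label{cor:gronwall}
If $d<d_k^*$, then $\inf_{n\ge1}\E\ln\big(L(\GG(n,d))+n^{-1/2}\big)>-\infty$.
\end{corollary}
\begin{proof}
Put $\eps=n^{-1/2}$. Throughout this proof, $C$ denotes constants that depend on $k$ and $d$ only. Let $G_t$ be the multigraph that $\GG(n,d)$ induces on $[t]$. It is distributed as $\GG(t,dt/n)$. Write $L_t,M_t,F_t$ and $\bck{\,\cdot\,}_t$ for the quantities associated with $G_t$, and let
\[
x_t=K-\E\ln(L_t+\eps),\qquad\text{where }K=e^{d/2}+\sqrt{C_0}.
\]
By \eqref{eq:mom1} and Proposition~\ref{prop:overlap} we have $\E[L_t+\sqrt{M_t}]\le K$. Moreover, $x_1\le K$ because $L_1=1$.

Given $G_t$, vertex $t+1$ is joined to $D\sim\Po(dt/n)$ independent uniformly random vertices of $G_t$. If $D=0$, then $L_{t+1}=L_t$. Since $\E[9^D\one\{D\ge1\}]\le\E[D9^D]\le Ct/n$, Proposition~\ref{prop:vertex} gives
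\begin{equation}\label{eq:step}
x_{t+1}-x_t\le\frac Cn\,\E\brk{\theta_t\bck{tQ}_t+\frac{L_t}\eps\big\langle tQ^{3/2}\big\rangle_t},\qquad\text{where }\theta_t=\frac{L_t}{L_t+\eps}.
\end{equation}
Overlaps $Q>\eta$ contribute at most $2tF_t/\eps$ to the expression in square brackets. To deal with $Q\le\eta$, suppose that $L_t>0$. By Jensen's inequality,
\[
\gamma\bck{tQ\one\{Q\le\eta\}}_t\le\ln\big\langle e^{\gamma tQ\one\{Q\le\eta\}}\big\rangle_t\le\ln\big(1+M_t/L_t^2\big)\le2\ln\big(1+\sqrt{M_t}/L_t\big).
\]
As $\theta\ln(1+y)\le\ln(1+\theta y)$ for $\theta\in[0,1]$ and $y\geq0$, and as $\eps\le1$, we obtain
\begin{equation}\label{eq:jensen}
\theta_t\bck{tQ\one\{Q\le\eta\}}_t\le\frac2\gamma\ln\frac{L_t+\eps+\sqrt{M_t}}{L_t+\eps}\le\frac2\gamma\Big(L_t+\sqrt{M_t}-\ln(L_t+\eps)\Big).
\end{equation}
Further, the Cauchy--Schwarz inequality and the bound $y^3\le Ce^{\gamma y}$ show that
\begin{equation}\label{eq:cubic}
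L_t\big\langle tQ^{3/2}\one\{Q\le\eta\}\big\rangle_t\le t^{-1/2}L_t\bck{(tQ)^3\one\{Q\le\eta\}}_t^{1/2}\le C\sqrt{M_t/t}.
\end{equation}
Both \eqref{eq:jensen} and \eqref{eq:cubic} also hold if $L_t=0$. The right-hand side of \eqref{eq:jensen} has mean at most $2x_t/\gamma$; in particular, $x_t\ge0$. Moreover, $t\,\E F_t\le C/\sqrt t$ by Proposition~\ref{prop:overlap}. Hence, \eqref{eq:step} becomes
\[
x_{t+1}\le\Big(1+\frac Cn\Big)x_t+\frac C{\sqrt{nt}}\qquad(1\le t<n).
\]
Since $\sum_{t<n}t^{-1/2}\le2\sqrt n$, iterating gives $x_n\le e^C(K+2C)$.
\end{proof}

\begin{corollary}\label{cor:lower}
If $d<d_k^*$, then $\lim_{\delta\to0}\limsup_{n\to\infty}\pr[L(G(n,m))\le\delta]=0$.
\end{corollary}
\begin{proof}
Fix $b\in(d,d_k^*)$ and $\delta\in(0,1/2)$, and let $n\ge\delta^{-2}$. The quantity $\ln(L+n^{-1/2})$ is always at most $L$, and it is at most $\ln(2\delta)$ if $L\le\delta$. Thus, Corollary~\ref{cor:gronwall} and \eqref{eq:mom1} give
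\begin{equation}\label{eq:poissontail}
\pr[L(\GG(n,b))\le\delta]\le C/|\ln(2\delta)|,
\end{equation}
with $C$ independent of $n$ and $\delta$.

Now let $H_j$ consist of the first $j$ terms of a sequence of independent uniformly random pairs of vertices. With an independent $R\sim\Po(b(n-1)/2)$, the multigraph $H_R$ is distributed as $\GG(n,b)$, and $\pr[R<m]=o(1)$. By \eqref{eq:squares}, the average of $1-\sigma_u\cdot\sigma_v$ over all pairs is at most $1+\frac1{n-1}$ for every $\sigma$. Hence,
\[
\E\big[L(H_R)\one\{R\ge m\}\,\big|\,H_m\big]\le L(H_m)\,\E\Big[\Big(1+\frac1{n-1}\Big)^R\Big]=e^{b/2}L(H_m).
\]
Markov's inequality and \eqref{eq:poissontail} therefore yield $\pr[L(H_m)\le\delta^2]\le e^{b/2}\delta+C/|\ln(2\delta)|+o(1)$. Finally, $H_m$ is simple with probability $\prod_{i<m}(1-i/N)\to e^{-d^2/4}$, and given this event it is distributed as $G(n,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
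Let $L=L(G(n,m))$. Then $\ln Z_k-\ln\E Z_k=\ln L-\ln\E L$, and $\E L=\Theta(1)$ by Fact~\ref{fact:first}. In the first assertion, the upper tail is bounded by Markov's inequality, and the lower tail by Proposition~\ref{prop:range} and Corollary~\ref{cor:lower}.

For the second assertion let $T$ count the components of $G(n,m)$ that are triangles. Whenever $2m/n\to d$, the $j$th factorial moment of $T$ satisfies
\[
\frac{n!}{(n-3j)!\,6^j}\binom{\binom{n-3j}2}{m-3j}\binom Nm^{-1}\to\lambda^j,\qquad\text{where }\lambda=d^3e^{-3d}/6.
\]
Thus, $T$ converges in distribution to $\Po(\lambda)$. Given that $T=j$, deleting the $j$ triangles leaves a copy of $G(n-3j,m-3j)$ conditioned on having no triangle component, an event whose probability tends to $e^{-\lambda}$. The function $L$ is multiplicative over components and takes the value $1-(k-1)^{-2}$ on a triangle. So Fact~\ref{fact:first} gives
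\[
\limsup_{n\to\infty}\E[L\mid T=j]\le e^{\lambda+d/2}\big(1-(k-1)^{-2}\big)^j.
\]
Choose $j$ so large that $\E[L\mid T=j]<\frac12e^{-\omega}\E L$ for all large $n$. By Markov's inequality, $L<e^{-\omega}\E L$ with probability at least $\frac12\pr[T=j]=\Omega(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $q_n=\pr[Z_k(G(n,m))>0]$. Proposition~\ref{prop:range} and Corollary~\ref{cor:lower} show that $q_n\to1$. By Fact~\ref{fact:first} there is a constant $C$ such that $\binom{N-\cF(\sigma)}m\le C(1-1/k)^m\binom Nm$ for all $\sigma$. Hence, every graph $G$ with $m$ edges and every $k$-colouring $\sigma$ of $G$ satisfy
\[
\ppl(G,\sigma)\ge k^{-n}\binom{N-\cF(\sigma)}m^{-1}\ge\frac{L(G)}{C\,Z_k(G)\binom Nm}=\frac{q_nL(G)}C\,\prc(G,\sigma).
\]
Consequently, $q_n\prc[\cA_n]\le\pr[L(G(n,m))\le\delta]+C\delta^{-1}\ppl[\cA_n]$ for all $\delta>0$ and all events $\cA_n$. If $\ppl[\cA_n]\to0$, let $n\to\infty$ and then $\delta\to0$, and apply Corollary~\ref{cor:lower}.
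\end{proof}

\section{Adding a vertex}\label{sec:vertex}

In this section we prove Proposition~\ref{prop:vertex}. If $G$ is not $k$-colourable, then both sides vanish. So assume that $L>0$, and let $X=L(G^+)/L$. All probabilities refer to the neighbours $w_1,\ldots,w_D$ of the new vertex.

\begin{lemma}\label{lem:X}
We have $\E X\ge1$, $\ \E[(X-1)^2]\le4^D\bck Q$ and $\pr[X<1/2]\le4\cdot9^D\langle Q^{3/2}\rangle$.
\end{lemma}
\begin{proof}
For a colour $a$ consider the polynomial
\[
p(z)=\Big\langle\prod_{i=1}^D(1+z\,a\cdot\sigma_{w_i})\Big\rangle=\sum_{s=0}^Dc_sz^s.
\]
By the symmetry between the colours, $p$ does not depend on $a$. Averaging over the colour of the new vertex thus shows that $X=p(-1)$. The same symmetry gives $\bck{\sigma_v}=0$ for all $v$. Hence, $c_0=1$ and $c_1=0$, and by Jensen's inequality
\[
\E X=\Big\langle\Big(1-\frac1n\sum_va\cdot\sigma_v\Big)^D\Big\rangle\ge\Big\langle1-\frac1n\sum_va\cdot\sigma_v\Big\rangle^D=1.
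\]
The coefficient $c_s$ is a sum of $\binom Ds$ identically distributed terms, each with second moment
\[
\E\Big[\Big\langle\prod_{i=1}^sa\cdot\sigma_{w_i}\Big\rangle^2\Big]=\Big\langle\Big(\frac1n\sum_v(a\cdot\sigma_v)(a\cdot\tau_v)\Big)^s\Big\rangle\le\big\langle Q^{s/2}\big\rangle.
\]
Here we used that $a\otimes a$ is a unit vector. Therefore,
\begin{equation}\label{eq:cs}
\E[c_s^2]^{1/2}\le\binom Ds\big\langle Q^{s/2}\big\rangle^{1/2}.
\end{equation}
Since $X-1=\sum_{s\ge2}(-1)^sc_s$ and $Q\le1$, the second assertion follows from the triangle inequality.

The third assertion is where $k\ge3$ matters. Any two colours have inner product at least $-1/2$, and so $p(2)\ge0$. Subtracting $p(2)/4$ from $p(-1)$ cancels the quadratic coefficient:
\[
X\ge p(-1)-\frac{p(2)}4=\frac34+\sum_{s\ge3}\big((-1)^s-2^{s-2}\big)c_s\ge\frac34-\frac Y2,\qquad\text{where }Y=\sum_{s\ge3}2^s|c_s|.
\]
By \eqref{eq:cs} we have $\E[Y^2]\le9^D\langle Q^{3/2}\rangle$. Thus, $\pr[X<1/2]\le\pr[Y>1/2]\le4\cdot9^D\langle Q^{3/2}\rangle$.
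\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Let $y=\frac L{L+\eps}(X-1)$, so that $1+y=(L(G^+)+\eps)/(L+\eps)$. If $X\ge1/2$, then $y\ge-1/2$ and hence $-\ln(1+y)\le-y+y^2$. If $X<1/2$, then $-y+y^2\ge0$ and $-\ln(1+y)\le\ln(1+L/\eps)\le L/\eps$. In either case,
\[
-\ln(1+y)\le-y+y^2+\frac L\eps\one\{X<1/2\}.
\]
Take expectations and apply Lemma~\ref{lem:X}.
\end{proof}

\section{The overlap}\label{sec:overlap}

This section proves Proposition~\ref{prop:overlap}. Fix $d<d_k^*$. The bound on $M$ uses only that $d<(k-1)^2$, and it determines $\gamma$ and $\eta$. The bound on $F$ holds for any $\eta\in(0,1)$ and uses only that some $d'>d$ is admissible.

\subsection{Small overlaps}
Choose $\gamma>0$ and $\kappa$ such that $\alpha:=d/2+\gamma<\kappa<(k-1)^2/2$. Let $\sigma,\tau\in\Omega^n$ be independent and uniformly distributed. By \eqref{eq:mom2}, for all $b\le d$,
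\begin{equation}\label{eq:M}
\E M(\GG(n,b))\le e^{d/2}\,\E\big[e^{\alpha nQ}\one\{Q\le\eta\}\big].
\end{equation}
The $\sigma_v\otimes\tau_v$ are independent centred unit vectors with covariance matrix $I/(k-1)^2$, and $Q$ is the squared length of their average. For $\eta\in(0,1)$ let $\cN$ be a finite set of unit vectors such that $\max_{z\in\cN}z\cdot y\ge(1-\eta)\|y\|$ for all $y\in\mathbb R^{k-1}\otimes\mathbb R^{k-1}$. Applying Bernstein's inequality in each direction $z\in\cN$, we find that for $0\le q\le\eta$,
\[
\pr[Q\ge q]\le|\cN|\exp\bc{-\frac{(1-\eta)^2nq}{2(k-1)^{-2}+2\sqrt\eta/3}}\le|\cN|e^{-\kappa nq},
\]
provided that $\eta$ is small enough. We fix such an $\eta$. Then the expectation on the right of \eqref{eq:M} is at most
\[
1+\int_0^\eta\alpha ne^{\alpha nq}\,\pr[Q\ge q]\,\mathrm dq\le1+\frac{\alpha|\cN|}{\kappa-\alpha},
\]
which proves the bound on $M$.

\subsection{Large overlaps}\label{sec:large}
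We use a Poisson version $\GG^*(n,b)$ of the planted model. Draw $\sigma^*\in\Omega^n$ uniformly, and then give the pairs $uv$ independent $\Po(\frac bn(1-\sigma_u^*\cdot\sigma_v^*))$ multiplicities. Given $\sigma^*=\sigma$, the density of $\GG^*(n,b)$ with respect to $\GG(n,b)$ is $\ell_\sigma/\E\ell_\sigma(\GG(n,b))$. Since $L(G)/Z_k(G)=k^{-n}\ell_\sigma(G)$ for each colouring $\sigma$ of $G$, \eqref{eq:mom1} implies that
\begin{equation}\label{eq:F}
\E F(\GG(n,b))\le e^{b/2}\,\pr[Q(\sigma^*,\tau)>\eta],
\end{equation}
where $\tau$ is a uniformly random $k$-colouring of $\GG^*(n,b)$.

Fix an admissible $d'>d$, and abbreviate $\GG=\GG(n,d')$ and $\GG^*=\GG^*(n,d')$. We first show that $\GG^*$ is hard to tell from $\GG$. We then show that a large overlap would provide a way of doing so. The density of $\GG^*$ with respect to $\GG$ is
\[
\Lambda(G)=k^{-n}\sum_\sigma\frac{\ell_\sigma(G)}{\E\ell_\sigma(\GG)}\ge e^{-d'/2}L(G).
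\]

\begin{lemma}\label{lem:density}
For every fixed $\eps>0$ we have $\pr[\Lambda(\GG^*)>e^{3\eps n}]\le e^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
Let $s=2\eps/d'$ and soften the constraints by setting
\[
f(G)=\ln\bigg(k^{-n}\sum_\sigma\frac{\prod_{uv\in E(G)}(1+s-\sigma_u\cdot\sigma_v)}{\E\ell_\sigma(\GG)}\bigg)\ge\ln\Lambda(G).
\]
Then $\E e^{f(\GG)}=e^{sd'(n-1)/2}\le e^{\eps n}$, whence $\pr[f(\GG)>2\eps n]\le e^{-\eps n}$. As $d'$ is admissible, for any $0<\delta<\eps$ and all large $n$,
\[
\pr[f(\GG^*)\le2\eps n]=\E\big[\Lambda(\GG)\one\{f(\GG)\le2\eps n\}\big]\ge e^{-d'/2-\delta n}\big(e^{-\delta n}-e^{-\eps n}\big).
\]
Thus, $\pr[f(\GG^*)\le2\eps n]=e^{-o(n)}$. It therefore suffices to find numbers $y_n$ such that
\begin{equation}\label{eq:azuma}
\pr\big[|f(\GG^*)-y_n|>\eps n/2\big]\le e^{-\Omega(n)}.
\end{equation}
Indeed, \eqref{eq:azuma} then forces $y_n\le5\eps n/2$ for large $n$, and the lemma follows.

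Adding an edge multiplies $e^f$ by a factor in $[s,s+2]$, so it changes $f$ by $O(1)$. To generate $\GG^*$, draw $\sigma^*$, uniformly random pairs $e_1,e_2,\ldots$ and $R\sim\Po\big(\frac{kd'(n-1)}{2(k-1)}\big)$ independently, and keep those of $e_1,\ldots,e_R$ that are bichromatic under $\sigma^*$. Let $G'$ be the result of using $r=\lceil\E R\rceil$ instead of $R$. Then $|f(\GG^*)-f(G')|=O(|R-r|)$, which by the Chernoff bound exceeds $\eps n/4$ with probability at most $e^{-\Omega(n)}$. Changing one $e_i$ alters $f(G')$ by $O(1)$. Changing one $\sigma_v^*$ alters $\E[f(G')\mid\sigma^*]$ by $O(1)$, because on average $v$ lies in $2r/n=O(1)$ of the pairs $e_1,\ldots,e_r$. Hence, the martingale that exposes $\sigma_1^*,\ldots,\sigma_n^*,e_1,\ldots,e_r$ in this order has bounded increments. Azuma's inequality gives \eqref{eq:azuma} with $y_n=\E f(G')$.
\end{proof}

\begin{proof}[Proof of the bound on $F$]
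Let $0<b\le d$ and $g=d'-b\in[d'-d,d']$. All estimates below are uniform in $b$. Consider the following test, whose input is a multigraph on $[n]$. Put each edge into $G$ with probability $b/d'$ and into $H$ otherwise, independently. Draw a uniformly random $k$-colouring $\tau$ of $G$, taking an arbitrary fixed $\tau\in\Omega^n$ if there is none. Accept if
\[
S:=\sum_{uv\in E(H)}\tau_u\cdot\tau_v-\frac gn\sum_{u<v}\tau_u\cdot\tau_v\le-\frac{g\eta n}4.
\]
Let $\varphi$ be the probability of acceptance, as a function of the input.

If the input is $\GG$, then $H$ is distributed as $\GG(n,g)$ and independent of $\tau$. As $e^x-1-x\le x^2$ for $|x|\le1$, we have $\E e^{-\lambda S}\le e^{g\lambda^2n/2}$ for $0\le\lambda\le1$. Choosing $\lambda=\eta/4$ gives
\[
\E\varphi(\GG)\le\exp(-(d'-d)\eta^2n/32).
\]
If the input is $\GG^*$, then given $\sigma^*$ the multigraphs $G$ and $H$ are independent and distributed as $\GG^*(n,b)$ and $\GG^*(n,g)$. By \eqref{eq:squares}, given $\sigma^*$ and $\tau$ the statistic $S$ has mean $-\frac g2(nQ(\sigma^*,\tau)-1)$, and its variance is at most $gn$. So by Chebyshev's inequality, for large $n$,
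\[
\E\varphi(\GG^*)\ge\tfrac12\pr[Q(\sigma^*,\tau)>\eta].
\]
On the other hand, Lemma~\ref{lem:density} with $\eps=(d'-d)\eta^2/100$ yields
\[
\E\varphi(\GG^*)\le\pr[\Lambda(\GG^*)>e^{3\eps n}]+e^{3\eps n}\,\E\varphi(\GG)\le e^{-\Omega(n)}.
\]
Together with \eqref{eq:F}, this proves the bound on $F$ for large $n$. The remaining values of $n$ are covered by increasing $C_0$, since $\E F\le\E L\le e^{d/2}$.
\end{proof}

\section{The range of degrees}\label{sec:range}

It remains to prove Proposition~\ref{prop:range}. We treat the two cases of \eqref{eq:range} in turn.

\subsection{Degrees below $\dc$}
Suppose that $d$ belongs to the set in \eqref{eq:dc}, and let $L=L(G(n,m))$. Then $\E L^{1/n}\to1$, while $L^{1/n}\le(1-1/k)^{-m/n}=O(1)$. Hence,
\begin{equation}\label{eq:positive}
\pr[L\ge e^{-\delta n}]=\Omega(1)\qquad\text{for every fixed }\delta>0.
\end{equation}
With probability $\Omega(n^{-1/2})$ the multigraph $\GG(n,d)$ is simple and has exactly $m$ edges, and given this event it is distributed as $G(n,m)$. So $d$ is admissible, and we conclude that $d_k^*\ge\min\{\dc,(k-1)^2\}$.

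Moreover, \eqref{eq:positive} implies that $\E Z_k(G(n,m))=\Omega(1)$, whence $k(1-1/k)^{d/2}\ge1$ by Fact~\ref{fact:first}. Since $\ln\frac k{k-1}\ge\frac2{2k-1}$, it follows that $\dc\le(2k-1)\ln k$. This is less than $(k-1)^2$ for $k\ge5$. Thus, $d_k^*\ge\dc$ for $k\ge5$.

\subsection{Degrees up to $2(k-1)\ln(k-1)$}\label{sec:AN}
For a probability vector $\rho=(\rho_1,\ldots,\rho_k)$ let
\[
\KL(\rho)=\sum_i\rho_i\ln(k\rho_i),\qquad\Delta(\rho)=\sum_i(\rho_i-1/k)^2,\qquad\text{and put}\quad c=\frac{(k-1)\ln(k-1)}{k-2}.
\]
The following inequality is known from the mean-field Potts model~\cite{EW} and also underlies~\cite{AN}. We include a proof.

\begin{lemma}\label{lem:entropy}
Every probability vector $\rho$ satisfies $\KL(\rho)\ge c\Delta(\rho)$.
\end{lemma}
\begin{proof}
Up to an additive constant, $\KL(\rho)-c\Delta(\rho)$ equals $\sum_ih(\rho_i)$ with $h(x)=x\ln x-cx^2$. Let $\rho$ be a minimiser. As $h'(0+)=-\infty$, all $\rho_i$ are positive, and so all $h'(\rho_i)$ are equal. Since $h''$ is strictly decreasing, Rolle's theorem shows that $h''(\rho_j)<0$ whenever $\rho_j>\min_i\rho_i$. There is at most one such $j$, for otherwise we could decrease the sum by moving two coordinates in opposite directions. Hence, one coordinate of $\rho$ equals some $x$ and the others equal $(1-x)/(k-1)$. In this case
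\[
\KL(\rho)-c\Delta(\rho)=x\ln x+(1-x)\ln\frac{1-x}{k-1}+\ln k-\frac{k\ln(k-1)}{k-2}\Big(x-\frac1k\Big)^2.
\]
Substitute $x=(1+z)/2$. The terms linear in $z$ cancel, and
\[
x\ln x+(1-x)\ln(1-x)=-\ln2+\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)}.
\]
So the expression is a convex function of $z^2$. It vanishes together with its derivative at $x=1/k$, where $z\ne0$. Therefore, it is non-negative.
\end{proof}

We claim that the degree $d=2c(k-1)^2/k$ is admissible. Let $\cB$ be the set of all $\sigma\in\Omega^n$ whose colour classes have sizes $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, and let
\[
L'=k^{-n}\sum_{\sigma\in\cB}\ell_\sigma(\GG(n,d))\le L(\GG(n,d)).
\]
We have $|\cB|\ge k^n(n+1)^{-k}$, and $\|\sum_v\sigma_v\|\le k$ for $\sigma\in\cB$. Thus, \eqref{eq:mom1} gives $\E L'\ge(n+1)^{-k}$ for $n\ge k^2$.

To bound the second moment, fix $\sigma\in\cB$ and let $\tau\in\Omega^n$ be uniformly distributed. Let $n_a=|\sigma^{-1}(a)|$, and let $\rho_a$ be the empirical distribution of $\tau$ on $\sigma^{-1}(a)$. The colours sum to zero, and their Gram matrix has spectral norm $k/(k-1)$. Hence,
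\[
nQ(\sigma,\tau)=\frac1n\Big\|\sum_{a,a'\in\Omega}n_a\Big(\rho_a(a')-\frac1k\Big)a\otimes a'\Big\|^2\le\frac{k^2}{(k-1)^2}\sum_a\frac{n_a^2}n\Delta(\rho_a)\le\frac k{(k-1)^2}\sum_an_a\Delta(\rho_a)+O(1).
\]
By Lemma~\ref{lem:entropy} and the choice of $d$, it follows that $\frac d2nQ\le\sum_an_a\KL(\rho_a)+O(1)$. The tuple $(\rho_a)_{a\in\Omega}$ takes at most $(n+1)^{k^2}$ values, each with probability at most $\exp(-\sum_an_a\KL(\rho_a))$. So \eqref{eq:mom2} yields $\E[L'^2]=O(n^{k^2})$. By the Paley--Zygmund inequality, $L'\ge n^{-O(1)}$ with probability at least $n^{-O(1)}$, which proves the claim.

Finally,
\[
d=2(k-1)\ln(k-1)\cdot\frac{(k-1)^2}{k(k-2)}>2(k-1)\ln(k-1),
\]
and $(k-1)^2>2(k-1)\ln(k-1)$ as well. Thus, $d_k^*>2(k-1)\ln(k-1)$ for every $k\ge3$. This completes the proof of Proposition~\ref{prop:range}.\qed

\end{document}
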